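\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\Oh}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SUM}{\Sigma}
\newcommand{\len}{\operatorname{len}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\wid}{\operatorname{width}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SubsetSum}{\textsc{SubsetSum}\xspace}

\title{Subset Sum in Near-Linear Pseudopolynomial Time\\ and Subquadratic Space}
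\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
In \SubsetSum, one has to decide whether some of $n$ given positive integers add up to a target $t$. Bringmann [SODA'17] solved the problem in randomized time $\tOh(n+t)$, using tables of size about $t$, and asked whether this time is possible with space near-linear in $n$. The smallest space bound stated so far for this running time is $\tOh(n^2)$ [Sajith, 2025].

We give a randomized algorithm with one-sided error that runs in time $\tOh(n+t)$ and space $\tOh(n^{5/3})$. It works for all instances and needs no unproven hypothesis.

The proof combines additive combinatorics with fast polynomial arithmetic. We show that the items either generate a long interval of sums or can be lifted to a plane lattice at polylogarithmic cost. In the plane, their generating polynomial can be evaluated in batches of subquadratic size, at polylogarithmic amortized cost.
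\end{abstract}

\section{Introduction}

An instance of \SubsetSum consists of a multiset $Z$ of $n$ positive integers, called items, and a target $t$. The question is whether some subset of $Z$ has sum $t$. Bellman's dynamic program~\cite{Bel57} takes time $\Oh(nt)$. Koiliaris and Xu~\cite{KX17} lowered this to $\tOh(\sqrt n\,t)$, and Bringmann~\cite{Bri17} reached randomized time $\tOh(n+t)$.\footnote{In this paper $\tOh$ hides factors polylogarithmic in $n+t$, in both time and space bounds.} Jin and Wu~\cite{JW19} found an algebraic proof of this bound, and Chan~\cite{Cha26} made it deterministic. The Strong Exponential Time Hypothesis rules out time $t^{1-\eps}2^{o(n)}$~\cite{ABHS22}.

All of these algorithms store about $t$ bits or more, which can be exponential in the input length. Lokshtanov and Nederlof~\cite{LN10} showed that polynomial space is compatible with pseudopolynomial time. Bringmann~\cite{Bri17} obtained time $\tOh(nt)$ and space $\tOh(n)$ under the Extended Riemann Hypothesis, and he asked for time $\tOh(n+t)$ within the same space. Jin, Vyas, and Williams~\cite{JVW21} achieved time $\tOh(nt)$ in polylogarithmic space. They also gave a trade-off with time $\tOh((n+t)k)$ and space $\tOh(t/k)$. A preprint of Sajith~\cite{Saj25} states an algorithm with time $\tOh(n+t)$ and space $\tOh(n^2)$. This is the closest earlier work, and we do not use it.

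\paragraph{Subquadratic Space}
We show that near-linear time is possible with polynomially less than quadratic space.

\begin{thm}[Section~\ref{sec:eval}]\label{thm:main}
There is a randomized algorithm that decides \SubsetSum in time $\tOh(n+t)$ and space $\tOh(n^{5/3})$. It never accepts a no-instance, and it rejects a yes-instance with probability $(n+t)^{-\Omega(1)}$.
\end{thm}

The time and error guarantees are those of Bringmann's main theorem, while the space depends only polylogarithmically on $t$. The theorem does not settle his question, which asks for the exponent $1$ in place of $5/3$.

\subsection{Techniques}

We need one coefficient of a polynomial resembling $\prod_{a\in Z}(1-r_ax^a)$, where the $r_a$ are random. As in~\cite{LN10,Kan10,JVW21}, we obtain it as a linear combination of about $t$ values of the polynomial. We compute these values in batches. The size of a batch determines the space, and the time for a batch must be near-linear in its size.

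\paragraph{Logarithms in Batches}
Following Jin and Wu~\cite{JW19}, we pass to the logarithm of the product. A sparse polynomial can be evaluated quickly on a batch, provided that the batch is as large as the number of terms. Here each item can contribute about $n$ relevant terms, so this approach leads to batches of size $n^2$.

\paragraph{Flat Directions}
Suppose that $\theta a$ is very close to an integer $c_a$ for every item $a$. Then we can replace $a$ by the vector $(a,c_a)$, and the target has only a few possible lifts. We prove that a nontrivial $\theta$ of this kind exists unless the subset sums fill a long interval. Dichotomies between structure and long intervals underlie the algorithms for dense \SubsetSum~\cite{GM91,BW21}. Chen, Mao, and Zhang~\cite{CMZ26} also append a flat functional as a new coordinate. Our version loses only polylogarithmic factors and can be tested in space $\tOh(n)$. Its proof uses dissociated sets, as in Chang's theorem~\cite{Chang02}, and the submultiplicativity of sumsets~\cite{GMR10}, which was applied to \SubsetSum in~\cite{BFN25}.

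\paragraph{Geometric Series on a Line}
Let $m\approx n^{1/3}$. After lifting, a batch can be the set of characters of $(\Z/m^2\Z)^2$. The multiples of one item lie in a cyclic subgroup of order at most $m^2$, so such a batch costs $nm^2\approx m^5$. It has only $m^4$ points. We show that the first $m$ Taylor coefficients at each of these points are available for the same cost. The derivative of the logarithm is a sum of geometric series, and we sum these series together, up to $m^2$ correction terms per item. Cost and batch size are then both $m^5\approx n^{5/3}$.

\paragraph{Sorted Lifts}
The lift may be too narrow to use, for instance when almost all items are even. We then set aside the exceptional items and recurse. The items set aside need not be flat in the direction that we finally use. We compute their generating polynomial by Newton iteration, sorting monomials by approximate position and correcting their lifts as we go. Low degrees need finer positions, but there are fewer low degrees, and these two effects cancel.

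\subsection{Further Related Work}

Let $\Delta$ be the largest item. Chen, Lian, Mao, and Zhang~\cite{CLMZ24} solved \SubsetSum in time $\tOh(n+\sqrt{\Delta t})$. Jin and Mao~\cite{JM26}, and independently Chen, Mao, and Zhang~\cite{CMZ26}, reached time $\Oh(n+\Delta^{1+\eps})$ for every $\eps>0$. These algorithms work with tables of pseudopolynomial size.

\section{Preliminaries}

We use a word RAM with $\Theta(\log(n+t))$-bit words. Items of equal value are distinct objects. We write $\SUM(B)$ for the sum of a multiset $B$ and $\cS(B)$ for its set of subset sums. The distance from $\alpha\in\R$ to the nearest integer is $\|\alpha\|$.

\paragraph{Parameters}
Delete all items larger than $t$. Let $m$ be the least power of two with $m\ge16$ and $m^3\ge n$. If $t\le m^5$, or if $t$ is below an absolute constant, then Bringmann's algorithm already satisfies Theorem~\ref{thm:main}. So we assume that $t$ is large and that
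\[
 n\le m^3,\qquad m^5<t .
\]
Our goal is time $\tOh(t)$ and space $\tOh(m^5)$. We set
\[
 L=\lceil\log_2t\rceil,\qquad W=C_0L^5,\qquad V=300W,
\]
where $C_0$ is a sufficiently large integer constant.

\paragraph{The Field}
Let $N$ be the power of two in $[t^{3/2},2t^{3/2})$. We work in $\F=\F_p$ for a prime $p\equiv1\pmod N$ with $N^5\le p\le t^{\Oh(1)}$.

To find $p$ we use the quantitative form of Linnik's theorem~\cite[Corollary~18.8]{IK04}. There is a constant $C\ge10$ such that, for large $N$ and $X\ge N^C$, Chebyshev's function satisfies $\psi(X;N,1)=\Omega(X/(\varphi(N)\sqrt N))$. Hence a random element of $1+N\Z$ in $[N^5,N^C]$ is prime with probability $\Omega(1/(L\sqrt N))$. Sampling and testing~\cite{AKS04} finds $p$ in time $\tOh(t^{3/4})$. For half of all $\alpha\in\F^*$, the element $\alpha^{(p-1)/N}$ has order $N$, and this is easy to check. With probability $t^{-\Omega(1)}$ these searches fail, and then we reject.

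\paragraph{Polynomial Arithmetic}
The following tasks over $\F$ take near-linear time~\cite{GG13,Bre76}:
\begin{itemize}[nosep]
\item multiplying dense polynomials in $\Oh(1)$ variables;
\item evaluating a univariate polynomial at many points;
\item inverting or exponentiating a power series to a precision below $p$.
\end{itemize}
We also use the following standard fact.

\begin{proposition}\label{pro:power}
Given elements $\alpha_i,\eta_i$ of a commutative ring for $1\le i\le k$, the sums $\sum_i\alpha_i\eta_i^v$ for $0\le v<b$ can be computed with $\tOh(k+b)$ ring operations.
\end{proposition}
\begin{proof}
Add the fractions $\alpha_i/(1-\eta_iX)$ along a binary tree and expand the result modulo $X^b$.
\end{proof}

\section{Flat Directions}

\subsection{Flat or Dense}

In this subsection $\tau\in[\sqrt t,t]$, and $B$ is a multiset of at most $n$ positive integers, each at most $\tau/V$. For $\theta\in\R$ let
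\[
 \wid(\theta)=\max\Big\{\sum_{a\in Y}\|\theta a\| \;:\; Y\subseteq B,\ \SUM(Y)\le\tau\Big\}.
\]
We call $B$ \emph{dense} if $\cS(B)$ contains every integer in $[\tau/2,\SUM(B)-\tau/2]$.

We need the inequality of Gyarmati, Matolcsi, and Ruzsa~\cite{GMR10}: finite nonempty sets of integers satisfy
\begin{equation}\label{eq:gmr}
 |A_1+\dots+A_k|^{k-1}\le\prod_{i=1}^k\Big|\sum_{j\ne i}A_j\Big| .
\end{equation}

\begin{lem}\label{lem:flat}
If $B$ is not dense, then some $\theta$ with $\|\theta\|\ge3W/\tau$ has $\wid(\theta)=\Oh(L^3)$. The hidden constant does not depend on $C_0$.
\end{lem}
\begin{proof}
\emph{An almost invariant set.}
Choose disjoint $P_1,P_2\subseteq B$ that maximize
\[
 \ln|\cS(P_1)|+\ln|\cS(P_2)|-\frac{8L}{\tau}\,\SUM(P_1\cup P_2).
\]
The maximum is nonnegative and $\ln|\cS(P_i)|\le2L$, so $\SUM(P_1\cup P_2)\le\tau/2$. For $a\in P_i$ put $\delta_a=\ln|\cS(P_i)|-\ln|\cS(P_i\setminus\{a\})|$. Applying~\eqref{eq:gmr} to the sets $\{0,a\}$ gives $\sum_{a\in P_i}\delta_a\le\ln|\cS(P_i)|\le2L$.

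Let $S=\cS(P_1)$ and $\ell(d)=|(S+d)\setminus S|/|S|$. The function $\ell$ is subadditive, and $0<\ell(d)\le1$ for $d\ge1$. We bound $\ell(a)$ for each item $a$.
\begin{itemize}[nosep]
\item If $a\notin P_1\cup P_2$, compare with adding $a$ to $P_1$. Maximality gives $\ln(1+\ell(a))\le8La/\tau$.
\item If $a\in P_2$, compare with moving $a$ to $P_1$. This gives $\ln(1+\ell(a))\le\delta_a$.
\item If $a\in P_1$, let $S'=\cS(P_1\setminus\{a\})$. Then $(S+a)\setminus S\subseteq(S'+2a)\setminus(S'+a)$, and the latter set has size $|S|-|S'|$. So $\ell(a)\le1-e^{-\delta_a}\le\delta_a$.
\end{itemize}
Since $\ell\le2\ln(1+\ell)$ on $[0,1]$, we obtain
\begin{equation}\label{eq:ell}
 \sum_{a\in Y}\ell(a)\le24L\qquad\text{whenever }Y\subseteq B,\ \SUM(Y)\le\tau .
\end{equation}

\emph{Most of the spectrum of $S$ is flat.}
Let $\eps=(800L)^{-2}$ and $D=\{d\ge1:\ell(d)\le\eps\}\subseteq[1,\tau/2]$. Take a maximal subset $\{d_1,\dots,d_r\}$ of $D$ with distinct subset sums. Then $r\le2L$, and every element of $D$ is a combination of the $d_i$ with coefficients in $\{0,\pm1\}$.

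Draw $\theta\in\R/\Z$ with density $|\sum_{s\in S}e^{2\pi i\theta s}|^2/|S|$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
 \Ex[1-\cos(2\pi\theta d)]=\ell(d).
\end{equation}
As $1-\cos(2\pi\alpha)\ge8\|\alpha\|^2$, we get $\Ex\sum_i\|\theta d_i\|\le r\sqrt\eps\le1/400$. Hence, with probability at least $0.99$, we have $\|\theta d\|\le1/4$ for all $d\in D$. Call such $\theta$ good.

Let $\theta$ be good and let $a$ be an item with $\ell(a)\le\eps$. For $1\le j\le J=\lfloor\eps/\ell(a)\rfloor$ we have $ja\in D$, so $\|j\theta a\|\le1/4$. This forces $\|\theta a\|\le1/(4J)\le\ell(a)/(2\eps)$. The final bound is trivial if $\ell(a)>\eps$. By~\eqref{eq:ell}, every good $\theta$ has width at most $12L/\eps=\Oh(L^3)$.

\emph{The dense case.}
Suppose that every $\theta$ of width at most $12L/\eps$ has $\|\theta\|<3W/\tau$. Let $H=\lfloor\tau/V\rfloor$. For $1\le d\le H$, equation~\eqref{eq:parseval} gives
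\[
 \ell(d)\le0.02+2\pi^2/100^2\le1/40 .
\]
By averaging, there is $s_1\in S$ such that at most $H/40$ of the numbers $s_1+1,\dots,s_1+H$ lie outside $S$. The same argument gives such an $s_2$ for $\cS(P_2)$.

Every integer in $[H/2,3H/2]$ is a sum of two elements of $[1,H]$ in more than $H/20$ ways. Therefore $\cS(P_1\cup P_2)$ contains $H$ consecutive integers, and they lie in $[0,\tau/2]$. Every other item is at most $H$, so adding these items one at a time extends the interval without gaps. In the end it covers $[\tau/2,\SUM(B)-\tau/2]$.
\end{proof}

\begin{lem}\label{lem:find}
In deterministic time $\tOh(n+\tau)$ and space $\tOh(n)$, we can either find a rational $\theta$ with $\|\theta\|\ge2W/\tau$ and $\wid(\theta)\le W$, or correctly report that $B$ is dense.
\end{lem}
\begin{proof}
Let $\chi(\alpha)$ be the probability that more than a quarter of $\Theta(L)$ independent trials succeed, when each succeeds with probability $\sin^2(\pi\alpha)$. This is a trigonometric polynomial of degree $\Oh(L)$ with values in $[0,1]$. By a Chernoff bound, $\chi(\alpha)\ge1/2$ if $\|\alpha\|\ge1/4$, and $\chi(\alpha)\le1/t$ if $\|\alpha\|\le1/8$.

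Let layer $i$ consist of the items in $(\tau/2^{i+1},\tau/2^i]$. Define
\[
 n_{ij}(\theta)=\sum_{a\text{ in layer }i}\chi(2^j\theta a),\qquad
 \tilde w(\theta)=\sum_{i,j=0}^{L}2^{-j}\min\{2^i,n_{ij}(\theta)\}.
\]
We claim that
\[
 \wid(\theta)-1\le\tilde w(\theta)\le(L+1)^2\big(8\wid(\theta)+1\big).
\]
A set of sum at most $\tau$ has at most $2\min\{2^i,n_{ij}\}$ items of layer $i$ with $\|\theta a\|\in[2^{-j-2},2^{-j-1}]$. The items with $\|\theta a\|<2^{-L-2}$ contribute at most $1$ in total. This gives the first inequality. For the second, at least $n_{ij}-1$ items of layer $i$ have $\|\theta a\|>2^{-j}/8$, and any $2^i$ of them have sum at most $\tau$.

We compute $\tilde w(\theta)$ with additive error $1$ for all multiples $\theta\in[0,1)$ of $1/\lceil\tau\rceil$. We return any such $\theta$ with $\|\theta\|\ge2W/\tau$ and computed value at most $W-2$. Its width is at most $W$. Rounding the $\theta$ of Lemma~\ref{lem:flat} to this grid changes its width by at most $1$. So, for large $C_0$, the search succeeds unless $B$ is dense.

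Each $n_{ij}$ is a trigonometric polynomial with $\tOh(n)$ terms. On a block of $n$ consecutive grid points it has the form $u\mapsto\sum_l\gamma_le^{2\pi i\nu_lu}$ with $0\le u<n$. Round each $\nu_l$ to a multiple of $1/n$ and expand the remaining factor to $\Oh(L)$ Taylor terms, as in~\cite{AD96}. Then $\Oh(L)$ Fourier transforms of length $n$, with $\Oh(L)$ bits of precision, evaluate the block. We process one block at a time.
\end{proof}

\subsection{Lifting to the Plane}

Consider items that are multiples of an integer $Q$, a bound $T$ on their sums, and a rational $\theta$. Put $\tau=T/Q$ and assume $\tau\ge\sqrt t$. On the lattice $\Lambda=Q\Z\times\Z$ define
\[
 \rho(s,c)=\theta s/Q-c,\qquad \len(s,c)=\max\{|s|/T,\ |\rho(s,c)|/W\}.
\]
The \emph{lift} of an item $a$ is $\hat a=(a,c_a)$, where $c_a$ is an integer nearest to $\theta a/Q$.

Gauss reduction~\cite{KS96} finds a basis $e_1,e_2$ of $\Lambda$ that attains the successive minima of the norm $\len$. Put $\lambda=\len(e_1)$ and $g=\tau\lambda$. In the coordinates $(s/T,\rho/W)$ the lattice has determinant $1/(W\tau)$. By Minkowski's second theorem, $\lambda\cdot\len(e_2)\le1/(W\tau)$. In particular $\lambda<1/W$, so the first coordinate of $e_1$ is nonzero. We take it to be positive. It follows that
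\begin{equation}\label{eq:g}
 1\le g\le1/\lambda .
\end{equation}
By Cramer's rule, a vector $e=ue_1+ve_2$ satisfies
\begin{equation}\label{eq:coord}
 |u|\le2\len(e)/\lambda,\qquad |v|\le2Wg\len(e).
\end{equation}
Thus $g$ measures the extent of the lift in its second coordinate.

\subsection{Decomposing the Instance}

If $g$ is small, then few items of a solution have $v\ne0$. Algorithm~\ref{alg:dec} sets all items with $v\ne0$ aside and continues with the others.

\begin{algorithm}
\caption{$\mathtt{Decompose}(Z,t)$: see Lemma~\ref{lem:dec} for the guarantees}\label{alg:dec}
\begin{algorithmic}[1]
\State $B_0:=Z$, $Q_0:=1$, $T_0:=t$
\For{$j=0,1,2,\ldots$}
  \State $\tau_j:=T_j/Q_j$, $B'_j:=\{a\in B_j:a\le T_j/V\}$
  \State \textbf{if} $t/\tau_j\ge m^2$ \textbf{then stop} with $\theta:=0$
  \State apply Lemma~\ref{lem:find} to $B'_j/Q_j$ and $\tau_j$
  \If{it reports density} \Comment{dense round}
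    \State $B_{j+1}:=B'_j$, $Q_{j+1}:=Q_j$, $T_{j+1}:=T_j/2$
  \Else
    \State compute $e_1,e_2,\lambda,g$ for $Q_j$, $T_j$ and the returned $\theta$
    \State \textbf{if} $gt/\tau_j\ge m^2$ \textbf{then stop} with this $\theta$
    \State $B_{j+1}:=\{a\in B'_j:\hat a\in\Z e_1\}$, $Q_{j+1}:=$ first coordinate of $e_1$ \Comment{thin round}
    \State \textbf{if} $Q_{j+1}/\lambda\le T_j/2$ \textbf{then} $T_{j+1}:=Q_{j+1}/\lambda$ \textbf{else} $T_{j+1}:=T_j$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Let $h$ be the round in which the algorithm stops. We call $B'_h$ the \emph{core}. The items \emph{removed} in round $j$ are $B_j\setminus B_{j+1}$ if $j<h$, and $B_h\setminus B'_h$ if $j=h$.

A \emph{bundle of level $i$} is a multiset $A$ of items, together with powers of two $k,\kappa$ and an integer $d$. Each $a\in A$ is written as $a=\kappa_ad+a'$ with integers $\kappa_a,a'$, and we require
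\begin{equation}\label{eq:bundle}
 \kappa\le\kappa_a<2\kappa,\qquad a'\in Q_i\Z,\qquad k|a'|=\tOh(T_i),\qquad k\kappa\tau_i=\tOh(t).
\end{equation}

\begin{lem}\label{lem:dec}
Algorithm~\ref{alg:dec} stops with $h\le L$, in time $\tOh(t)$ and space $\tOh(n)$. Moreover:
\begin{enumerate}[label=(\arabic*),nosep]
\item The items of $B_j$ are multiples of $Q_j$ and are at most $T_j$. Also $Q_j\mid Q_{j+1}$ and $T_{j+1}\le T_j$.
\item In round $h$ we have $t/\tau_h<2m^2$ and $gt/\tau_h\ge m^2$, and $\theta$ has width at most $W$ for $B'_h/Q_h$.
\item After a dense round, $\cS(B_{j+1})$ contains all multiples of $Q_j$ in $[T_{j+1},\SUM(B_{j+1})-T_{j+1}]$.
\item After a thin round, $T_{j+1}=T_j$ or $\SUM(B_{j+1})\le T_{j+1}$.
\item The items removed in round $j$ form $\Oh(L^2)$ bundles of level at most $h$. In each bundle, all items satisfy $ka\le2VT_j$, and every subset of sum at most $T_j$ has at most $k$ items.
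\end{enumerate}
\end{lem}
\begin{proof}
A dense round halves $\tau_j$. In a thin round $Q_{j+1}/\lambda\le T_j$, so $1/\lambda\le\tau_{j+1}\le2/\lambda$. We also have $\tau_{j+1}\le\tau_j/2$. This is clear if $Q_{j+1}\ge2Q_j$. If $Q_{j+1}=Q_j$, then $\lambda\ge\|\theta\|/W\ge2/\tau_j$, so $T_{j+1}\le T_j/2$.

After a thin round $t/\tau_{j+1}\le gt/\tau_j<m^2$, and after a dense round $t/\tau_{j+1}<2m^2$. Hence always $\tau_j\ge\sqrt t$, and $h\le L$. This gives the resource bounds, (2), and (3).

For (4), suppose that $T_{j+1}<T_j$. Then $\lambda=|\rho(e_1)|/W$, so every $a\in B_{j+1}$ has $|\rho(\hat a)|=Wa/T_{j+1}$. By the width bound, a subset of $B_{j+1}$ with sum at most $T_j$ has sum at most $T_{j+1}\le T_j/2$. All its items are at most $T_j/2$. Adding them one at a time therefore shows $\SUM(B_{j+1})\le T_{j+1}$. Now (1) follows by induction.

For (5), the items of $B_j\setminus B'_j$ form a bundle of level $j$, with $k\in[V,2V)$, $\kappa_a=1$ and $d=0$. In a thin round, every other removed item has $\hat a=u_ae_1+v_ae_2$ with $v_a\ne0$. Group these items by the sign of $v_a$ and by the powers of two $k,\kappa$ with
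\[
 2/k<\len(\hat a)\le4/k,\qquad\kappa\le|v_a|<2\kappa .
\]
Put $\kappa_a=|v_a|$ and $a'=u_aQ_{j+1}$. Let $d$ be the first coordinate of $\pm e_2$, with the sign of $v_a$. By~\eqref{eq:coord}, we have $k|a'|\le8T_{j+1}$ and $k\kappa\tau_{j+1}\le8Wg\cdot2/\lambda=16W\tau_j$. So each group is a bundle of level $j+1$, and $ka\le4T_j$. A subset of sum at most $T_j$ has $\sum\len(\hat a)\le2$ by the width bound, so it has fewer than $k$ items.
\end{proof}

From now on, $Q,T,\tau,\theta,\rho,\Lambda,e_1,e_2,\lambda,g$ refer to round $h$, and $U=t/\tau$.

\section{The Generating Polynomial}

We define a Laurent polynomial $F_0$ in $x$ whose coefficient at $x^t$ decides the instance. Its coefficients are polynomials over $\F$ in \emph{tag variables}: one variable $r_a$ for each item, and a few fresh ones. We write $\supp F$ for the set of exponents of $x$ with nonzero coefficient.

\paragraph{Bundles}
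The polynomial of a bundle $A$ is
\[
 \Big(\prod_{a\in A}(1-r_ax^aw^{\kappa_a})\bmod w^{2k\kappa}\Big)\Big|_{w=1}.
\]
Its terms correspond to subsets of $A$. They include all subsets of at most $k$ items, and each has fewer than $2k$ items. Let $P_j$ be the product of these polynomials over the bundles removed in round $j$. By Lemma~\ref{lem:dec}(5), $P_j$ has degree $\Oh(L^2VT_j)$. Its support contains all subset sums of the removed items up to $T_j$.

\paragraph{The Core}
Call a core item \emph{steep} if $|\rho(\hat a)|>2Wa/T$. A set of steep items with $\sum|\rho(\hat a)|\le2W$ has sum at most $T$, so in fact $\sum|\rho(\hat a)|\le W$. Adding the steep items one at a time shows
\begin{equation}\label{eq:steep}
 \sum_{a\text{ steep}}|\rho(\hat a)|\le W,\qquad\sum_{a\text{ steep}}a\le T/2 .
\end{equation}

If $\SUM(B'_h)\le L^9T$, we declare all core items \emph{exact}. Otherwise, the exact items are those that are steep or at most $T/n$. For the remaining core items, and integers $0\le l\le i$ with $2^i<n$, put
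\[
 D_{i,l}=-\sum_{T/2^{i+1}<a\le T/2^i}\ \ \sum_{2^l\le j<2^{l+1}}\frac{(r_ax^a)^j}{j}.
\]
Let $\exp_K(X)=\sum_{e<K}X^e/e!$. The \emph{core polynomial} is
\[
 \Phi=\prod_{a\text{ exact}}(1-r_ax^a)\cdot\prod_{i,l}\exp_{2^{i+1-l}}(D_{i,l}).
\]

\begin{lem}\label{lem:core}
$\Phi$ agrees with $\prod_{a\in B'_h}(1-r_ax^a)$ in all degrees up to $T$. If $\SUM(B'_h)\le L^9T$, the two are equal. Otherwise $\Phi$ has degree $\Oh(L^2T)$.
\end{lem}
\begin{proof}
Let $K=2^{i+1-l}$. The exponents in $D_{i,l}$ lie in $(T/K,4T/K)$. So $\exp_K(D_{i,l})$ has degree at most $4T$ and agrees with $\exp(D_{i,l})$ up to degree $T$. The terms of $\ln(1-r_ax^a)$ that were left out have $j\ge2^{i+1}$ and thus degree above $T$. This proves the claim over the rationals. The denominators in $\Phi$ have no prime factor above $2n<p$, so it holds over $\F$.
\end{proof}

\paragraph{Assembling the Rounds}
Put $F_h=P_h\Phi$. For a thin round put $F_j=P_jF_{j+1}$. For a dense round, let $\sigma=\SUM(B_{j+1})$ and put
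\begin{equation}\label{eq:dense}
 F_j=P_j\cdot\big(r\,F_{j+1}(x)+r'\,x^{\sigma}F_{j+1}(1/x)+r''I_j(x)\big).
\end{equation}
Here $r,r',r''$ are fresh tags, and the middle term is omitted if $\sigma>2T_j$. The polynomial $I_j$ has support
\[
 Q_j\Z\cap[T_{j+1},\ \min\{T_j,\sigma-T_{j+1}\}].
\]
If this progression is empty, then $I_j=0$. Otherwise, by binary expansion, it is a translate of the subset sums of $\Oh(L)$ numbers. We let $I_j$ be the corresponding product of a monomial and $\Oh(L)$ binomials with fresh tags.

\begin{lem}\label{lem:correct}
We have $t\in\supp F_0$ if and only if $t\in\cS(Z)$.
\end{lem}
\begin{proof}
In each of our polynomials, a monomial in the tags occurs with at most one power of $x$. When we assemble the rounds, factors have disjoint sets of tags and summands are marked by fresh tags. So nothing cancels: supports add under these products and form unions under these sums.

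We show $\cS(B_j)\cap[0,T_j]\subseteq\supp F_j$ by downward induction. For $j=h$ this follows from Lemma~\ref{lem:core}, and thin rounds follow from Lemma~\ref{lem:dec}(4). In a dense round, let $s\in\cS(B_{j+1})$ with $s\le T_j$. If $s\le T_{j+1}$, the first summand of~\eqref{eq:dense} covers it. If $\sigma-s\le T_{j+1}$, then $\sigma\le2T_j$ and the second summand covers it. Otherwise $s\in\supp I_j$.

For the converse, call $j$ \emph{sound} if $\supp F_j\subseteq\cS(B_j)$. If $j+1$ is sound, then so is $j$, by Lemma~\ref{lem:dec}(3) and by taking complements. If $\SUM(B'_h)\le L^9T$, then $h$ is sound and we are done.

So assume $\SUM(B'_h)>L^9T$. Let $i$ be minimal such that rounds $i,\dots,h-1$ are all thin. By Lemma~\ref{lem:dec}(4) we have $T_i=T$, since otherwise $\SUM(B'_h)\le T$. Hence $F_i=P_i\cdots P_h\Phi$ has degree $\Oh(L^8T)\le\SUM(B_i)-T$. Its exponents are nonnegative multiples of $Q_i$, and those up to $T$ lie in $\cS(B_i)$ by Lemma~\ref{lem:core}.

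If $i=0$, then $T=t$, which suffices. If $i>0$, then round $i-1$ is dense, so the larger exponents lie in $\cS(B_i)$ by Lemma~\ref{lem:dec}(3). Thus $i$ is sound.
\end{proof}

We now substitute independent uniform elements of $\F$ for the tags. The coefficient of $x^t$ has degree $\tOh(t)$ in the tags. If it is a nonzero polynomial, it becomes zero with probability $\tOh(t)/p$, by the Schwartz--Zippel lemma. We also reject if $r_a^N=1$ for some item $a$, which has probability at most $nN/p$. It remains to compute $[x^t]F_0\in\F$.

\section{Evaluation in Small Space}\label{sec:eval}

\subsection{Setup}

\paragraph{Batches}
Choose powers of two
\[
 q_1\le\min\{m^2,1/\lambda\},\qquad q_2\le\min\{m^2,g\},\qquad q_1q_2=\Theta(m^4/U).
\]
They exist because $m^4/U\ge1$ and the product of the two upper bounds is at least $m^4/U$. Indeed, if $1/\lambda\ge m^2$, this follows from $gU\ge m^2$. Otherwise $g<m^2$ by~\eqref{eq:g}, and the product is $g/\lambda=t/U$. Define
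\[
 G=\Z/q_1\Z\times\Z/q_2\Z,\qquad\cJ=\F[z]/(z^m),\qquad\cR=\cJ[G].
\]
We write $[\gamma]$ for the basis element of the group ring $\cR$ that belongs to $\gamma\in G$. The Fourier transform on $G$ identifies $\cR$ with $\cJ^{|G|}$. An element of $\cR$ has size $\Theta(m^5/U)$.

A \emph{batch} is a pair $(\xi_1,\xi_2)$ of $N$-th roots of unity in $\F$. For $(s,c)=ue_1+ve_2\in\Lambda$ it defines
\[
 \phi(x^sy^c)=\xi_1^u\xi_2^v\,e^{(u+Nv)z}\,[(u,v)]\in\cR .
\]
This extends to a ring homomorphism
\[
 \phi:\F[x^{\pm1},y^{\pm1}]\to\cA=\cR[x]/\big(x^Q-\phi(x^Q)\big).
\]

Call an element $\alpha e^{\mu z}[\gamma]$ of $\cR$ with $\alpha,\mu\in\F$ \emph{simple}. We can add $k$ simple elements into prescribed entries of an array over $\cR$ in time $\tOh(k+\text{array size})$. To do so, apply Proposition~\ref{pro:power} separately for each entry and each $\gamma$.

\paragraph{Sorted Lifts}
The \emph{position} of a monomial $x^sy^c$ is $\pos(s,c)=(s/T,\theta s/Q-c)$. We measure distances between positions in the maximum norm.

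A \emph{sorted lift} of a Laurent polynomial $f(x)$ with \emph{slack} $\Delta$ is a finite family $(f_i)_{i\in\Z}$ of Laurent polynomials in $x,y$ such that
\begin{itemize}[nosep]
\item $\sum_if_i(x,1)=f(x)$, and
\item every monomial of $f_i$ has position within distance $\Delta$ of $(i,0)$.
\end{itemize}
Our sorted lifts will have slack $\tOh(1)$ and indices $|i|=\tOh(t/T)$. They will not depend on the batch. We never store the $f_i$, only their images $\phi(f_i)$. These take $\tOh(Qt/T)=\tOh(U)$ elements of $\cR$, which is space $\tOh(m^5)$.

\subsection{Evaluating the Core}

Every cyclic subgroup $C$ of $G$ has order at most $m^2$. As $G$ is a $2$-group, at least half of the elements of $C$ generate $C$. Therefore
\begin{equation}\label{eq:cyclic}
 \sum_{C\le G\text{ cyclic}}|C|\le2|G| .
\end{equation}

For a core item $a$, consider the simple element
\[
 \zeta_a=\phi(r_ax^ay^{c_a})=\omega_ae^{\mu_az}[\gamma_a].
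\]
Here $\omega_a$ is $r_a$ times an $N$-th root of unity. Since $r_a^N\ne1$, the element $1-\zeta_a^b$ is a unit whenever $b$ divides $N$, as one sees in each Fourier component.

\begin{lem}\label{lem:geo}
Given $\alpha_a\in\F$ and a multiple $E$ of $m$ with $0\le E\le 2n$, we can compute $\sum_a\alpha_a\zeta_a^E/(1-\zeta_a)$ in time $\tOh(m^5)$.
\end{lem}
\begin{proof}
Group the items by the subgroup $C$ that $\gamma_a$ generates. Fix $C$, let $n_C$ be the number of its items, and choose a generator $\gamma$. Put $b=\min\{m,|C|\}$. For each of these items choose $\beta=\beta_a\in[1,b]$, coprime to $b$, with $\beta\gamma_a\in\gamma+bC$. Then
\[
 \zeta_a^{\beta}=[\gamma]\,\eta_a,\qquad\text{where }\eta_a,\ \zeta_a^b,\ \zeta_a^E\in\cJ[bC].
\]
The numbers $v\beta+lb$ with $0\le v<b$ and $l\ge0$ are distinct, and they include all integers from $b^2$ on. Let $\Gamma_a\subseteq[0,b^2)$ be the set of nonnegative integers that they miss. Then
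\[
 \frac1{1-X}=\frac{\sum_{v<b}X^{v\beta}}{1-X^b}+\sum_{j\in\Gamma_a}X^j .
\]
So the items of $C$ contribute
\[
 \sum_{v<b}[v\gamma]\sum_a\frac{\alpha_a\zeta_a^E}{1-\zeta_a^b}\,\eta_a^v\ +\ \sum_a\sum_{j\in\Gamma_a}\alpha_a\zeta_a^{E+j}.
\]

By Proposition~\ref{pro:power}, the first part takes $\tOh(n_C+b)$ operations in $\cJ[bC]$. Each costs $\tOh(m|C|/b)$, and $|C|/b\le m$. The time is thus $\tOh(n_Cm^2+m|C|)$. By~\eqref{eq:cyclic} this sums to $\tOh(nm^2+m|G|)=\tOh(m^5)$. The second parts, over all $C$, consist of at most $nm^2\le m^5$ simple elements.
\end{proof}

\begin{lem}\label{lem:evalcore}
$\Phi$ has a sorted lift with slack $\tOh(1)$ whose image can be computed, for any batch, in time $\tOh(m^5)$.
\end{lem}
\begin{proof}
Replace each $x^a$ by $x^ay^{c_a}$ in the definition of $\Phi$, and use the result as the single piece $f_0$. Its monomials $x^sy^c$ have $s\le L^9T$ by Lemma~\ref{lem:core}, and $|\rho(s,c)|\le W+2Ws/T$ by~\eqref{eq:steep}. So the slack is $\tOh(1)$. There are $\Oh(L^2)$ factors, and we compute the image of each.

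\emph{The exact product at $z=0$.}
Let $\Pi=\prod_{a\text{ exact}}(1-\zeta_a)$. For each cyclic subgroup $C$, multiply the factors $1-\omega_a[\gamma_a]$ with $\langle\gamma_a\rangle=C$ one by one in $\F[C]$. This takes time $\tOh(nm^2)$ in total.

Next, for $i=\log_2(m^2)-1,\dots,0$, merge the products that belong to the same subgroup $C+2^iG$, working in its group ring. By~\eqref{eq:cyclic} applied to $G/2^iG$, these subgroups have total size at most $2|G|$. Each merge has at most four factors, because a generator of a cyclic subgroup of $G/2^iG$ has at most four preimages in $G/2^{i+1}G$. Thus we obtain $\Pi(0)$ in further time $\tOh(|G|)$.

\emph{The exact product.}
Primes denote derivatives in $z$, taken modulo $z^{m-1}$. We have
\[
 \Pi'/\Pi=\sum_a\mu_a-\sum_a\mu_a/(1-\zeta_a),
\]
which Lemma~\ref{lem:geo} computes. Then $\Pi=\Pi(0)\exp(\int\Pi'/\Pi)$ in each Fourier component.

\emph{The sums $D_{i,l}$.}
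Let $X$ be the image of the lifted $D_{i,l}$, and let $J=2^l$. If $J<m$, then $X$ is a sum of at most $nm$ simple elements. Otherwise $m$ divides $J$, and Lemma~\ref{lem:geo} gives
\[
 X'=-\sum_a\mu_a\,\frac{\zeta_a^J-\zeta_a^{2J}}{1-\zeta_a}.
\]
To get $X(0)$, evaluate the polynomial $-\sum_{J\le j<2J}Y^j/j$ at $Y=\omega_a\omega$, for every item $a$ and every $\omega$ with $\omega^{|\langle\gamma_a\rangle|}=1$. This is one polynomial of degree below $2n$ at no more than $nm^2$ points. An inverse Fourier transform for each item gives its contribution in $\F[\langle\gamma_a\rangle]$.

\emph{The truncated exponentials.}
We compute $\exp_K(X)$, where $K\le2n$, in each Fourier component. The constants $\exp_K(X(0))$ come from one multipoint evaluation. The series $Y=\exp_K(X)$ satisfies $Y'=X'\cdot(Y-X^{K-1}/(K-1)!)$. With $X_1=X-X(0)$, it follows that
\[
 Y=e^{X_1}\Big(Y(0)-\int e^{-X_1}X'\,\frac{X^{K-1}}{(K-1)!}\Big).
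\]
This takes time $\tOh(m)$ per component.
\end{proof}

\subsection{Evaluating a Bundle}

The final direction $\theta$ need not be flat for a bundle. Lifting its items one by one could therefore give slack of order $k$. We correct the lifts during the computation instead.

\begin{lem}\label{lem:evalbundle}
The polynomial of every bundle has a sorted lift with slack $\tOh(1)$ and indices $\tOh(t/T)$ whose image can be computed, for any batch, in time $\tOh(m^5)$.
\end{lem}
\begin{proof}
Let the bundle have level $i$, and put $K=2k\kappa$. By~\eqref{eq:bundle} we have $K=\tOh(U)=\tOh(m^2)$. The bundle polynomial is obtained by substituting $w=x^d$ in
\[
 \exp(\Psi)\bmod w^K,\qquad\Psi=-\sum_{a\in A}\ \sum_{1\le j<K/\kappa_a}\frac{(r_ax^{a'}w^{\kappa_a})^j}{j}.
\]

\emph{Sorted series.}
For $1\le e<K$ let $\eps_e=2^{\lfloor\log_2e\rfloor}/K$. The \emph{labels} for degree $e$ are the points of $(\eps_e\Z)^2$ with second coordinate in $[0,1)$. A \emph{sorted series} with slack $\Delta$ consists of a scalar $f_0$ and Laurent polynomials $f_{e,\pi}(x,y)$, one for each degree $e$ and label $\pi$. We require that for every monomial $x^sy^c$ of $f_{e,\pi}$,
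\begin{enumerate}[label=(\roman*),nosep]
\item $s$ is a sum of at most $e/\kappa$ of the numbers $a'$, with repetitions allowed, and
\item $\pos(s,c)$ is within distance $\Delta e/K$ of $\pi$.
\end{enumerate}
The sorted series \emph{represents} $f_0+\sum_{e,\pi}w^ef_{e,\pi}(x,1)$. We store the images $\phi(f_{e,\pi})$.

\emph{Size.}
Suppose that $\Delta=\tOh(1)$, and consider a band of degrees $D\le e<2D$, where $D$ is a power of two. By (i) and~\eqref{eq:bundle}, we have $|s|/T=\tOh(\eps_eT_i/T)$. So only $\tOh(T_i/T)$ values of the first label coordinate can carry nonzero pieces. There are $K/D$ values of the second coordinate, and $D$ degrees. Each image is a polynomial in $x^{Q_i}$, so it consists of $Q/Q_i$ elements of $\cR$. The band therefore takes
\[
 \tOh\Big(\frac{T_i}{T}\cdot\frac KD\cdot D\cdot\frac Q{Q_i}\Big)=\tOh(K\tau_i/\tau)=\tOh(U)
\]
elements of $\cR$, which is space $\tOh(m^5)$.

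\emph{Arithmetic.}
Addition, truncation in $w$, and multiplying each degree by a scalar do not increase the slack. To multiply two sorted series with slack $\Delta$, treat each pair of bands $D\le D'$ as follows.
\begin{enumerate}[nosep]
\item Round the labels of band $D$ down to multiples of $D'/K$, adding pieces that get equal labels.
\item Convolve the two arrays in degree and label, and discard degrees $e\ge K$.
\item Round the labels in each resulting degree $e$ down to multiples of $\eps_e$.
\item If a second label coordinate is at least $1$, subtract $1$ from it and multiply the piece by $y$.
\end{enumerate}
The result represents the product exactly, and (i) is preserved. Steps 1 and 3 each move a label by at most $e/K$. Step 4 moves a label and its monomials by the same amount. So the slack is at most $\Delta+2$. On the images, step 2 is a multiplication of polynomials in $\Oh(1)$ variables, of size $\tOh(m^5)$.

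\emph{The computation.}
The series $\Psi$ has at most $nK=\tOh(m^5)$ terms. Lift each term $x^s$ with $c=\lfloor\theta s/Q\rfloor$, and round its position down to a label. This gives a sorted series with slack $1$, whose image is a sum of simple elements.

Newton iteration~\cite{Bre76} computes $\exp(\Psi)$ by the steps $f\leftarrow f(1+\Psi-\ln f)$. Here $\ln f=\delta^{-1}(\delta f/f)$ with $\delta=w\,\partial/\partial w$, and $1/f$ is itself computed by Newton iteration. This uses $\Oh(L^2)$ of the operations above, so the slack stays $\Oh(L^2)$.

Finally, multiply each piece $f_{e,\pi}$ by $x^{ed}y^c$, choosing $c$ so that $\pi+\pos(ed,c)$ has second coordinate in $[0,1)$. Add it to the piece of the sorted lift whose index is nearest to the first coordinate. The slack is $\Oh(L^2)$. Every monomial now has as its $x$-exponent a sum of fewer than $2k$ items of $A$, possibly repeated. By Lemma~\ref{lem:dec}(5) this is $\tOh(t)$, so the indices are $\tOh(t/T)$. The labels and pieces do not depend on the batch.
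\end{proof}

\subsection{Extracting the Coefficient}

\begin{lem}\label{lem:evalall}
$F_0$ has a sorted lift with slack $\Delta=\tOh(1)$ whose image can be computed, for any batch, in time and space $\tOh(m^5)$.
\end{lem}
\begin{proof}
The basic factors of $F_0$ are $\Phi$, the bundle polynomials, and monomials and binomials with exponents $\tOh(t)$. The first two kinds are covered by Lemmas~\ref{lem:evalcore} and~\ref{lem:evalbundle}. The others are lifted term by term with slack $1$. Negating all exponents in these constructions gives sorted lifts for the same factors at $1/x$.

We compute sorted lifts of both $F_j(x)$ and $F_j(1/x)$ for $j=h,\dots,0$. Sorted lifts are added piecewise and multiplied by convolution in the index. There are $\tOh(1)$ operations, and in every multiplication one operand is a basic factor. So the slack and the range of indices grow only additively. Each operation takes time $\tOh(m^5)$.
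\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the field, run Algorithm~\ref{alg:dec}, and draw the tags. We compute $[x^t]F_0$ and accept if it is nonzero. By Lemma~\ref{lem:correct} and the discussion after it, the error is one-sided and has probability $t^{-\Omega(1)}$.

Let $(f_i)$ be the sorted lift of Lemma~\ref{lem:evalall}. A monomial $x^ty^c$ can occur in $f_i$ only if $|i-t/T|\le\Delta$ and $|\theta t/Q-c|\le\Delta$. For each of these $\Oh(\Delta)$ values of $c$, let $H_c$ consist of those terms of
\[
 x^{-t}y^{-c}\sum_{|i-t/T|\le\Delta}f_i
\]
whose exponents lie in $\Lambda$. Then $[x^t]F_0$ is the sum of the constant terms of the $H_c$. The image $\phi(H_c)\in\cR$ is the coefficient of $x^0$, in the basis $1,x,\dots,x^{Q-1}$ of $\cA$, of the image of the displayed polynomial.

Fix $c$, and let $h_{u,v}$ be the coefficient of $H_c$ at $ue_1+ve_2$. All exponents of $H_c$ have $\len\le2\Delta$. By~\eqref{eq:coord}, they satisfy $|u|\le R_1$ and $|v|\le R_2$ for some powers of two $R_1=\tOh(1/\lambda)$ and $R_2=\tOh(g)$ with $R_i\ge q_i$. Note that $R_1R_2=\tOh(\tau)$.

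Starting from $N_i=q_i$, repeatedly double $N_1$ or $N_2$, keeping $N_i\le R_i$, until $N_1N_2\ge9R_1R_2/m$. This is possible because $m\ge16$. Let $\omega_i\in\F$ have order $N_i$. We use the batches
\[
 (\omega_1^{j_1},\omega_2^{j_2}),\qquad0\le j_1<N_1/q_1,\quad0\le j_2<N_2/q_2 .
\]
For each batch, take the coefficient of $[0]$ in $\phi(H_c)$. This keeps the terms with $q_1\mid u$ and $q_2\mid v$. Averaging over the batches then yields
\[
 \sum_{N_1\mid u,\ N_2\mid v}h_{u,v}\,e^{(u+Nv)z}\bmod z^m .
\]
The sum ranges over at most $9R_1R_2/(N_1N_2)\le m$ pairs $(u,v)$. Their values $u+Nv$ are distinct modulo $p$, since $R_i<N/2$ and $p\ge N^5$. The $m$ coefficients in $z$ thus give a Vandermonde system, which we solve for $h_{0,0}$ in time $\tOh(m^3)$.

The number of batches is
\[
 \frac{N_1N_2}{q_1q_2}\le1+\tOh\Big(\frac{\tau}{m\cdot m^4/U}\Big)=\tOh(t/m^5).
\]
Each takes time and space $\tOh(m^5)$, and only the running sums are kept between batches. The total time is $\tOh(t)$, and the space is $\tOh(m^5)=\tOh(n^{5/3})$.
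\end{proof}

\section{Conclusion}

We have shown that \SubsetSum can be decided in randomized time $\tOh(n+t)$ and space $\tOh(n^{5/3})$. The algorithm finds a flat direction, lifts the items to a plane lattice, and evaluates a generating polynomial together with its derivatives on a finite group of rank two.

Bringmann's question of whether space $\tOh(n)$ suffices remains open. Our exponent comes from two costs of $m^2$ per item: the values at $z=0$ in Lemma~\ref{lem:evalcore} and the correction terms in Lemma~\ref{lem:geo}. A lift of higher rank would make the cyclic subgroups smaller. Our decomposition does not supply one, because it handles a dense set by recursing on the two ends of an interval, and we have no substitute for this step in the plane. We also do not know whether near-linear time and polynomial space can be achieved deterministically.

\end{document}
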